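\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
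\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\wild}{wild}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\divi}{div}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\title[Wild conductor exponents at every prime]{Branch points of covers and wild conductor exponents at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the branch points of any cover $\pi\colon C\to\Proj^1$ over a $p$-adic field give an explicit lower bound for the wild conductor exponent of $C$, with no restriction on $p$, and that every curve has simply branched covers for which the bound is an equality. Formulae in terms of branch points were previously known for $p>\deg\pi$ and for cyclic covers of degree prime to $p$. In any dimension, we express the Swan conductor of a variety with a projective simple normal crossings model through the critical values of Lefschetz pencils.
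\end{abstract}

\maketitle

\section{Introduction}

The \textit{wild conductor exponent} $n_{\wild}(C)$ of a smooth, projective, geometrically connected curve $C$ over a $p$-adic field $K$ is the Swan conductor of $H^1(C_{\bar K},\QQ_\ell)$, where $\ell\neq p$. It is the difficult part of the conductor: the tame part is determined by the components of the special fibre of a normal crossings model and the way they meet, whereas the wild part is not.

For a hyperelliptic curve and odd $p$, Dokchitser, Dokchitser, Maistret and Morgan \cite[Theorem 11.3]{M2D2} expressed $n_{\wild}(C)$ through the fields of definition of the branch points. There is a similar formula for cyclic covers of $\Proj^1$ of degree prime to $p$ (see \cite[Theorem 4.1.4]{Kohls} and \cite[Proposition 4.1]{OSS}). Spencer obtained one for simply branched covers $\pi\colon C\to\Proj^1$ in \cite{Spencer1}, and then for all covers in \cite[Corollary 1.3]{Spencer2}, provided that $p>\deg\pi$. At the remaining primes, one usually computes a torsion field of the Jacobian \cite{DD,Lupoian} or a semistable model over a wildly ramified extension \cite{BW}. The conductor formula of Bloch \cite{Bloch}, extended to higher dimensions by Kato and Saito \cite{KS1}, does hold at every prime. Its answer is a localised Chern class on a regular model; see \cite{Unver} for a version in terms of the torsion in the logarithmic de Rham complex.

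In this article we deduce from the formula of Bloch and Kato--Saito that branch points determine the wild conductor of every curve at every prime. Two things change when $p$ is small. The contribution of a branch point $b$ depends on the number $b$, and not only on the field $K(b)$. Also, an arbitrary cover gives only a lower bound, and the conductor is the largest of these bounds.

\subsection{Conductor formulae}

Conductors are unchanged on passing to the completed maximal unramified extension. We therefore assume throughout that $K$ is a complete discretely valued field of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $p>0$. We fix a uniformiser $\varpi$ and write $v$ for the valuation on $\bar K$ with $v(\varpi)=1$.

\begin{notation}
For a finite extension $L/K$ with discriminant $\Delta_{L/K}$, put
\[ \sw(L)=v(\Delta_{L/K})-[L:K]+1. \]
Given $b\in\bar K\setminus K$, choose a uniformiser $z$ of $K(b)$ with minimal polynomial $g$ over $K$, write $b=h(z)$ with $h\in K[t]$ and $\deg h<\deg g$, and put
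\[ \lambda(b)=\max\left\{0,\ v\Bigl(\frac{b\,g'(z)}{h'(z)}\Bigr)-1\right\}. \]
Put $\lambda(b)=0$ for $b\in K^\times$. For a cover $\pi\colon C\to\Proj^1_K$, write
\[ W_K(\pi)=\sum_{b\in\bar K^\times}\ \sum_{r\in\pi^{-1}(b)}(e_r-1)\,\lambda(b)\ -\sum_{P\in\pi^{-1}\{0,\infty\}}\sw\bigl(K(P)\bigr). \]
Here $r$ runs over geometric points, $e_r$ is the ramification index, and $P$ runs over closed points, each counted once.
\end{notation}

We will see in Lemma \ref{lem:lambda} that $\lambda(b)$ measures the order of $\dlog b$ in a logarithmic version of Fontaine's module of differentials \cite{Fontaine}, so it does not depend on $z$. The sum of $\lambda$ over the conjugates of $b$ is at most $\sw(K(b))$, which is the term attached to $b$ in Spencer's formula. The two agree if the normalised valuation of $b$ in $K(b)$ is prime to $p$.

\begin{definition}\label{def:adapted}
An \textit{snc pair} $(\XX,D)$ consists of a connected regular scheme $\XX$, proper and flat over $\OO_K$, and a simple normal crossings divisor $D$ whose support contains the special fibre $\XX_k$. If $D$ is the reduced special fibre, we call $\XX$ an \textit{snc model} of $\XX_K$.

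A non-constant rational function $f$ on a smooth, proper, connected $K$-scheme $X$ is \textit{adapted} if there is an snc pair $(\XX,D)$ such that $\XX_K=X$, the divisor $D_K$ is the support of $\divi(f)$, and $p\nmid\ord_E(f)$ for every component $E$ of $\XX_k$ whose multiplicity is divisible by $p$.
\end{definition}

We regard covers of $\Proj^1_K$ as rational functions.

\begin{theorem}[{= Theorem \ref{thm:curves}}]\label{thm:intro_curves}
Let $C/K$ be a smooth, projective, geometrically connected curve.
\begin{enumerate}
\item Every cover $\pi\colon C\to\Proj^1_K$ satisfies $n_{\wild}(C)\geq W_K(\pi)$.
\item If $\pi$ is adapted, then $n_{\wild}(C)=W_K(\pi)$.
\item There is an adapted, simply branched cover $C\to\Proj^1_K$. If $C$ is defined over a finite extension $K_0/\QQ_p$ and $K$ is the completed maximal unramified extension of $K_0$, then there is one defined over a finite unramified extension of $K_0$.
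\end{enumerate}
In particular, for every $p$,
\[ n_{\wild}(C)=\max_{\pi\colon C\to\Proj^1_K}W_K(\pi). \]
\end{theorem}

No model of $C$ appears in (1) or in the last formula. In (2), a model is used only to check congruences on orders of vanishing. The conductor is then found by factoring polynomials in one variable over $K$.

The equality in (2) is the one-dimensional case of a general formula. For a separated $K$-scheme $U$ of finite type, write $\Sw(U)=\sum_i(-1)^i\Sw H^i_c(U_{\bar K},\QQ_\ell)$. This is additive over decompositions into an open and a closed subscheme, and we have $\Sw(\Spec L)=\sw(L)$ and $\Sw(C)=-n_{\wild}(C)$.

\begin{theorem}[{= Theorem \ref{thm:main}}]\label{thm:intro_main}
Let $f$ be an adapted function on a smooth, proper, connected $K$-scheme $X$ of dimension $n$, and let $U\subset X$ be the complement of the support of $\divi(f)$. If $f$ has finitely many critical points in $U(\bar K)$, then
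\[ \Sw(U)=(-1)^n\sum_{x}\mu_x\,\lambda\bigl(f(x)\bigr), \]
where $x$ runs over these critical points and $\mu_x$ is the Milnor number of $f$ at $x$.
\end{theorem}

We prove this by computing the Chern class of Kato and Saito with the section $\dlog f$. Each critical point $x$ contributes the order of a torsion element in a module of differentials, and we show that this order depends only on $f(x)$. The section may also vanish along curves in the special fibre. For adapted $f$, these contribute nothing. For an arbitrary function on a curve, the remaining terms are bounded below by a quadratic expression in a vertical divisor, which we show to be non-negative. The strategy has a topological counterpart in L\^e's study of monodromy through the discriminant of an auxiliary function \cite{Le}.

\subsection{Applications to pencils and plane curves}

Adapted functions exist on any projective snc model, and this gives the following recursion.

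\begin{corollary}\label{cor:pencils}
Let $X/K$ be a smooth, projective, connected scheme of dimension $n\geq1$ with a projective snc model. There is a Lefschetz pencil $(X_b)_{b\in\Proj^1}$ on $X$ such that
\[ \Sw(X)=\Sw(X_0)+\Sw(X_\infty)-\Sw(X_0\cap X_\infty)+(-1)^n\sum_{\substack{b\in\bar K^\times\\ X_b\text{ singular}}}\lambda(b), \]
and such that the connected components of $X_0$, $X_\infty$ and $X_0\cap X_\infty$ are smooth and have projective snc models.
\end{corollary}

\begin{proof}
Take the function $f$ and the divisors $H_0,H_\infty$ of Proposition \ref{prop:exist}. The schemes $H_0$, $H_\infty$ and $H_0\cap H_\infty$ supply the required models. Each singular member of the pencil has a single singular point, which lies off the base locus and has Milnor number $1$. Now apply Theorem \ref{thm:intro_main} and the additivity of $\Sw$.
\end{proof}

\begin{remark}
Projective snc models always exist for curves, but their existence is an open problem in general. The formula computes the alternating sum $\Sw(X)$, and we make no claim about its individual terms when $n>1$.
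\end{remark}

An adapted cover need not have large degree. In the next family, a coordinate projection is adapted.

\begin{corollary}\label{cor:plane}
Let $m\geq3$ be divisible by $p$. Let $h\in\OO_K[x,y]$ have total degree $m-1$, and suppose that $h(x,0)$ reduces to a separable polynomial of degree $m-1$. Then $y^m=\varpi h(x,y)$ defines a smooth plane curve $C$ of degree $m$, and
\[ n_{\wild}(C)=\sum_b\lambda(b), \]
where $b$ runs over the roots of $\disc_x\bigl(y^m-\varpi h(x,y)\bigr)$, counted with multiplicity.
\end{corollary}

\begin{proof}
The closure of $C$ in $\Proj^2_{\OO_K}$ is given by $Y^m=\varpi G$, where $G=Z^mh(X/Z,Y/Z)$. Its special fibre is $m$ times the line $E=\{Y=0\}$, and it is regular at the points of $E$ where $G\neq0$. The form $G$ has $m$ simple zeros on $E$. At each of them the equation is $u^m=\varpi t$, where $u$ and $t$ are dehomogenisations of $Y$ and $G$ and are \'etale coordinates on $\Proj^2_{\OO_K}$. In particular, $C$ is smooth.

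These are singularities of type $A_{m-1}$. Each is resolved by a chain $E_1,\dots,E_{m-1}$ joining $E$ to the strict transform of the section $u=t=0$, and the orders of $u$, $t$, $\varpi$ along $E_i$ are $1$, $i$, $m-i$. Up to a unit, $y$ equals $u/t$ at the singular point with $Z=0$, and equals $u$ at the others. Its zeros and poles on $C$ are therefore the $K$-points given by these $m$ sections. It has order $1$ along $E$, and order $1$ or $1-i$ along $E_i$. If $p\mid m-i$, then $p\mid i$, so $y$ is adapted. Finally, the equation has constant leading coefficient in $x$, so the stated discriminant cuts out the branch divisor of $y$ on the affine line. It does not vanish at $0$, and Theorem \ref{thm:intro_curves}(2) gives the result.
\end{proof}

\begin{example}
For $a_1,a_2,a_3\in2\ZZ_2$, consider the plane quartic over $\QQ_2$ given by
\[ C\colon\quad y^4+a_3y^3+a_2y^2+a_1y=2(x^3+x+1). \]
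It satisfies the hypotheses of Corollary \ref{cor:plane}. The two roots $c$ of $3x^2+1$ are units in $\QQ_2(\sqrt{-3})$, which is unramified, and $c^3+c+1=1+2c/3$. The finite branch points of $y$ are thus the roots of the two Eisenstein polynomials
\[ y^4+a_3y^3+a_2y^2+a_1y-2(1+2c/3). \]
Each root $b$ is a uniformiser of $K(b)$, so $\lambda(b)=v(4b^4+3a_3b^3+2a_2b^2+a_1b)-1$. The non-zero terms have distinct valuations, and summing over the eight roots gives
\[ n_{\wild}(C)=2\min\bigl\{8,\ 4v(a_3)-1,\ 4v(a_2)+2,\ 4v(a_1)-3\bigr\}. \]
This takes each of the values $2,6,10,12,14,16$, although the configuration of the special fibre constructed above is the same throughout the family.
\end{example}

\section{Adapted functions}

The aim of this section is to prove Theorem \ref{thm:intro_main} and to construct adapted functions. We fix an snc pair $(\XX,D)$ whose generic fibre has dimension $n$, and put $U=\XX\setminus D$. We write $N_E$ for the multiplicity of a component $E$ of $\XX_k$. A subscheme is \textit{vertical} if it is supported in the special fibre, and an integral subscheme is \textit{horizontal} otherwise. We use intersection theory over $\OO_K$ as in \cite[\S20.1]{Fulton}, with cycles graded by Krull dimension.

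\subsection{Logarithmic differentials}

We start with the local structure of the sheaves of logarithmic differentials; compare \cite[\S5.3]{KS1}.

\begin{notation}
Write $\Omega^\sharp=\Omega^1_{\XX/\OO_K}(\log D)$. This sheaf is obtained from $\Omega^1_{\XX/\OO_K}$ by adjoining symbols $\dlog a$, additive in the local function $a$ invertible on $U$, subject to $a\dlog a=\mathrm{d}a$ when $a$ is regular. Put
\[ \Omega=\Omega^\sharp/\OO_\XX\dlog\varpi,\qquad \VV=\Omega^\sharp/\varpi\Omega^\sharp. \]
When $\XX=\Spec\OO_L$ for a finite extension $L/K$, we write $\Omega_L$ for $\Omega$.
\end{notation}

At a closed point of $\XX$, choose regular parameters $t_0,\dots,t_n$ such that $D$ is given by $t_0\cdots t_s=0$. The completed local ring is
\begin{equation}\label{eqn:chart}
R=\OO_K[[t_0,\dots,t_n]]/(\varpi-\phi),\qquad \phi=u\,t_0^{N_0}\cdots t_s^{N_s},
\end{equation}
where $u$ is an invertible power series and $N_i\geq0$. Let $F$ be the free $R$-module on $\dlog t_0,\dots,\dlog t_s,\mathrm{d}t_{s+1},\dots,\mathrm{d}t_n$, and put
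\[ \theta=\frac{\mathrm{d}\phi}{\phi}=\sum_{i\leq s}N_i\dlog t_i+\frac{\mathrm{d}u}{u}\in F. \]
The only relation in $\Omega^\sharp\otimes R$ is $\mathrm{d}\phi=0$, and $\theta$ represents $\dlog\varpi$. Hence
\begin{equation}\label{eqn:pres}
\Omega^\sharp\otimes R=F/R\varpi\theta,\qquad \Omega\otimes R=F/R\theta.
\end{equation}
Completion is faithfully flat, so we may use these presentations to check local assertions. For example, $\VV$ is locally free of rank $n+1$ on $\XX_k$, and for each vertical component $E$ of $D$ there is a residue sequence
\begin{equation}\label{eqn:residue}
0\to\Omega^1_{E/k}\bigl(\log(D-E)|_E\bigr)\to\VV|_E\to\OO_E\to0,
\end{equation}
in which $\dlog a$ has residue $\ord_E(a)$.

\begin{notation}
Let $I$ be the $n$-th Fitting ideal of $\Omega$. Locally, it is generated by the coordinates of $\theta$. It is the unit ideal on $\XX_K$, where $\Omega$ is locally free of rank $n$. For $f\in\OO(U)^\times$, let $J_f\supset I$ be the $n$-th Fitting ideal of $\Omega/\OO_\XX\dlog f$. Locally, it is generated by the coordinates of $\theta$ and those of any $\eta\in F$ representing $\dlog f\in\Omega^\sharp$.
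\end{notation}

By properness, a point $x\in U(L)$ extends to a morphism $\Spec\OO_L\to\XX$, which we also call $x$. The next lemma allows us to measure torsion in $x^*\Omega$ without reference to $\XX$.

\begin{lemma}\label{lem:inject}
Let $L/K$ be finite and let $x\in U(L)$. The natural map $x^*\Omega\to\Omega_L$ is injective on the torsion submodule.
\end{lemma}

\begin{proof}
Use the chart \eqref{eqn:chart} at the specialisation of $x$, and let $z$ be a uniformiser of $L$. Choose $\tau_i\in t\,\OO_K[[t]]$ with $t_i(x)=\tau_i(z)$. For $i\leq s$ we have $t_i(x)\neq0$, so we may take $\tau_i$ to be a power of $t$ times a unit. Then $\psi=\phi(\tau_0,\dots,\tau_n)$ is also a power of $t$ times a unit, and $\psi(z)=\varpi$. Thus $\OO_L=\OO_K[[t]]/(\varpi-\psi)$ is a chart of the form \eqref{eqn:chart}, and
\[ \Omega_L=\OO_L/(\theta_L)\cdot\dlog z,\qquad \theta_L=z\psi'(z)/\psi(z). \]
Here $\theta_L\neq0$ because $L/K$ is separable. The map $x^*\Omega\to\Omega_L$ lifts to the linear map $F\otimes_R\OO_L\to\OO_L$ given by substituting $\tau_i$ for $t_i$. By the chain rule, this lift sends $\theta$ to $\theta_L$.

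A torsion element of $x^*\Omega$ is represented by a vector $c\theta\in F\otimes_R\OO_L$ with $c\in L$. If it maps to zero, then $c\theta_L\in\OO_L\theta_L$. So $c\in\OO_L$, and the element is zero.
\end{proof}

\begin{lemma}\label{lem:lambda}
Let $L/K$ be finite and let $b\in L^\times$. The annihilator of $\dlog b\in\Omega_L$ is generated by an element of valuation $\lambda(b)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:inject}, applied to $\XX=\Spec\OO_{K(b)}$, shows that $\Omega_{K(b)}\otimes\OO_L\to\Omega_L$ is injective. We may therefore assume that $L=K(b)$. We may also assume that $b\notin K$, since $\dlog a=0$ for $a\in K^\times$.

Let $z,g,h$ be as in the definition of $\lambda(b)$, and take a chart $\OO_L=\OO_K[[t]]/(\varpi-\psi)$ with $t\mapsto z$. Then $\varpi-\psi$ is a unit multiple of $g$, so the annihilator of $\dlog z$ is generated by $zg'(z)/\varpi$. The non-zero terms of $b=h(z)=\sum_i a_iz^i$ have distinct valuations. If $a_jz^j$ is the term of least valuation, then the elements $y_i=a_iz^i/(a_jz^j)$ are integral, their sum is a unit, and $\mathrm{d}y_i=(i-j)y_i\dlog z$. Therefore
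\[ \dlog b=\Bigl(j+\frac{\sum_i(i-j)y_i}{\sum_iy_i}\Bigr)\dlog z=\frac{zh'(z)}{b}\dlog z, \]
and the claim follows.
\end{proof}

We can now identify the contribution of a critical point. For an ideal of $\OO_L$, we write $v$ for the valuation of a generator.

\begin{proposition}\label{prop:critical}
If $x\in U(L)$ is a critical point of $f\in\OO(U)^\times$, then
\[ \lambda\bigl(f(x)\bigr)=v(I\OO_L)-v(J_f\OO_L), \]
where the ideals are pulled back along $x$.
\end{proposition}

\begin{proof}
As $x$ is critical, $\dlog f$ is a torsion element of $x^*\Omega$. So $\eta=c\theta$ in $F\otimes_R\OO_L$ for some $c\in L$. The annihilator of this element has valuation $\max\{0,-v(c)\}$. This equals $v(I\OO_L)-v(J_f\OO_L)$, because $J_f\OO_L=I\OO_L+cI\OO_L$. By Lemma \ref{lem:inject}, the image $\dlog f(x)\in\Omega_L$ has the same annihilator, and Lemma \ref{lem:lambda} applies.
\end{proof}

\subsection{The formula of Bloch and Kato--Saito}

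Choose an integral scheme $\tilde\XX$ and a proper morphism $\rho\colon\tilde\XX\to\XX$, which is an isomorphism over $\XX_K$, such that $I\OO_{\tilde\XX}=\OO(-T)$ for an effective Cartier divisor $T$. The blow-up of $I$ is one choice. The divisor $T$ is vertical. Let $\EE$ be the quotient of $\rho^*\Omega^\sharp$ by its $\varpi$-power torsion submodule $\NN$.

\begin{lemma}\label{lem:sequence}
The sheaf $\EE$ is locally free of rank $n$, and $\dlog\varpi$ maps to zero in it. On the special fibre $\tilde\XX_k$, there is an exact sequence of vector bundles
\[ 0\to\OO(T)|_{\tilde\XX_k}\to\rho^*\VV\to\EE|_{\tilde\XX_k}\to0. \]
\end{lemma}

\begin{proof}
Locally, $\theta=\delta\theta_0$, where $\delta$ is an equation for $T$ and $\theta_0$ is part of a basis of $\rho^*F$. By \eqref{eqn:pres}, we have $\NN=\OO\theta_0/\OO\varpi\delta\theta_0$ and $\EE=\rho^*F/\OO\theta_0$. This proves the first assertion, and gives the exact sequence with the line bundle $\NN/\varpi\NN$ on the left. Multiplication $\OO(-T)\otimes\NN\to\NN$ induces an isomorphism from $\OO(-T)\otimes\NN/\varpi\NN$ onto the submodule generated by the global section $\dlog\varpi$. That submodule is locally $\OO\theta/\OO\varpi\theta$, so it is free of rank one over $\OO/\varpi$. Hence $\NN/\varpi\NN\cong\OO(T)|_{\tilde\XX_k}$.
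\end{proof}

Put
\[ \gamma(\XX,D)=\deg\bigl(c_n(\EE)\cap[T]\bigr). \]
By the projection formula, this does not depend on $\rho$. The following logarithmic form of the conductor formula is our only cohomological input.

\begin{theorem}[Kato--Saito]\label{thm:KS}
If $D$ is the reduced special fibre, then $\Sw(\XX_K)=(-1)^n\gamma(\XX,D)$.
\end{theorem}

\begin{proof}
By \cite[Theorem 6.2.5]{KS1}, the integer $(-1)^n\Sw(\XX_K)$ is the degree of the Chern class $c_{n+1}(\Omega)\cap[\XX]$ localised on $\XX_k$. This class is computed on the blow-up of $I$ in \cite[\S5.3]{KS1}. Namely, $\rho^*\Omega$ is an extension of $\EE$ by the invertible $\OO_T$-module $\NN|_T$. Writing $\NN|_T=\LL\otimes\OO(T)$, the class is $\rho_*\bigl(c_n(\EE\otimes\LL^{-1})\cap[T]\bigr)$. The bundle $\LL$ is trivial on $T_{\mathrm{red}}$, as the proof of Lemma \ref{lem:sequence} shows, so the degree is $\gamma(\XX,D)$.
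\end{proof}

We need to allow horizontal components in $D$. A conductor formula for open varieties is given in \cite[(0.7)]{KS2} in terms of a logarithmic self-intersection class. We deduce the form that we need directly from Theorem \ref{thm:KS}.

\begin{proposition}\label{prop:open}
For every snc pair, $\Sw(U)=(-1)^n\gamma(\XX,D)$.
\end{proposition}

\begin{proof}
We argue by induction, first on $n$ and then on the number of horizontal components of $D$. If there are none, Theorem \ref{thm:KS} applies. Otherwise write $D=D'+H$ with $H$ a horizontal component. Then $(H,D'|_H)$ is an snc pair, and by the additivity of $\Sw$ it suffices to prove that
\[ \gamma(\XX,D)=\gamma(\XX,D')+\gamma(H,D'|_H). \]

We use primes for the objects attached to $(\XX,D')$, and choose one $\rho$ which works for both pairs on $\XX$. In a chart where $H$ is given by $t=0$, we have $\theta'=(\alpha,\beta)$ and $\theta=(\alpha,t\beta)$. Here $\alpha$ has $n$ entries, and the last entries are the coefficients of $\mathrm{d}t$ and of $\dlog t$, respectively. Thus $tI'\subset I\subset I'$, and
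\[ G=T-T',\qquad H_1=\rho^*H-G \]
are effective Cartier divisors. Take local equations $\delta',\delta,g,h$ for $T',T,G,H_1$ with $\delta=g\delta'$ and $t=gh$. Setting $\alpha_0=\alpha/\delta$ and $\beta_0=\beta/\delta'$, we have
\[ \theta'/\delta'=(g\alpha_0,\beta_0),\qquad \theta/\delta=(\alpha_0,h\beta_0). \]
The first vector is part of a basis, so $g$ and $\beta_0$ generate the unit ideal. The natural map $\EE'\to\EE$ is injective, and the residue along $H$ identifies its cokernel with $\OO/(t,h\beta_0)=\OO_{H_1}$. Hence $c(\EE')=c(\EE)(1-H_1)$, which gives
\[ \gamma(\XX,D)-\gamma(\XX,D')=\deg\bigl(c_n(\EE')\cap[G]\bigr)+\deg\bigl(c_{n-1}(\EE)\cap T\cdot[H_1]\bigr). \]
We evaluate the right-hand side one component at a time.

Let $Y$ be a component of $G$. It maps into a vertical component $E$ of $D$. On $Y$, the vector $\theta'/\delta'$ is a multiple of $\mathrm{d}t$, so the residue along $E$ induces a surjection $\EE'|_Y\to\OO_Y$. Hence $c_n(\EE')\cap[Y]=0$.

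Let $Y$ be a vertical component of $H_1$. It maps into $H\cap E$ for some vertical component $E$ of $D$. The residues along $H$ and $E$ give a surjection $\rho^*\VV|_Y\to\OO_Y^2$, and we have just found a surjection $\EE|_Y\to\OO_Y$. So $c_n(\rho^*\VV)$ and $c_n(\EE)$ both vanish on $Y$. By Lemma \ref{lem:sequence}, their difference is $c_{n-1}(\EE)\cdot T$, so $Y$ contributes nothing.

The only remaining component of $H_1$ is the strict transform $\tilde H$ of $H$, with multiplicity one. On it we have $\theta/\delta=(\alpha_0,0)$, and $\alpha|_H$ is the vector $\theta$ of the pair $(H,D'|_H)$. Thus the divisor and the bundle attached to that pair and to $\tilde H\to H$ are $T|_{\tilde H}$ and the kernel of $\EE|_{\tilde H}\to\OO_{\tilde H}$. The contribution of $\tilde H$ is therefore $\gamma(H,D'|_H)$.
\end{proof}

\subsection{Main theorem}

We now combine Propositions \ref{prop:critical} and \ref{prop:open}.

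\begin{theorem}\label{thm:main}
Let $f$ be an adapted function on a smooth, proper, connected $K$-scheme $X$ of dimension $n$, and let $U\subset X$ be the complement of the support of $\divi(f)$. If $f$ has finitely many critical points in $U(\bar K)$, then
\[ \Sw(U)=(-1)^n\sum_{x}\mu_x\,\lambda\bigl(f(x)\bigr), \]
where $x$ runs over these critical points and $\mu_x$ is the Milnor number of $f$ at $x$.
\end{theorem}

\begin{proof}
Take $(\XX,D)$ as in Definition \ref{def:adapted}. Choose $c\in\OO_K$ whose reduction does not lie in $\mathbb{F}_p$, and put
\[ \xi=\dlog f+c\dlog\varpi\in H^0(\XX_k,\VV). \]
The residue of $\xi$ along a vertical component $E$ is $\ord_E(f)+cN_E$. This is non-zero in $k$, because $\ord_E(f)$ and $N_E$ are not both divisible by $p$. Hence $\xi$ vanishes nowhere on $\XX_k$. In particular, $\theta$ and $\eta$ have no common zero, so $J_f$ is the unit ideal.

Let $\sigma$ be the image of $\dlog f$ in $H^0(\tilde\XX,\EE)$. On the generic fibre we have $\EE=\Omega^1_{X/K}(\log D_K)$, and $\sigma$ has non-zero constant residue along each component of $D_K$. So the zero scheme of $\sigma$ on $X$ is the critical scheme of $f$ in $U$. It is finite, with length $\mu_P$ at a closed point $P$. The localised top Chern class of $\sigma$ (see \cite[\S14.1]{Fulton}) therefore represents $c_n(\EE)\cap[\tilde\XX]$ by a cycle
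\[ \sum_P\mu_P[\bar P]+\sum_jm_j[Y_j]. \]
Here $\bar P$ is the closure of $P$, the $m_j$ are integers, and the $Y_j$ are integral vertical curves on which $\sigma$ vanishes identically.

The image of $\xi$ in $\EE|_{Y_j}$ is $\sigma|_{Y_j}=0$. By Lemma \ref{lem:sequence}, $\xi$ restricts to a nowhere vanishing section of $\OO(T)|_{Y_j}$, so $T\cdot Y_j=0$. If $x$ is a geometric point above $P$, then Proposition \ref{prop:critical} gives
\[ T\cdot\bar P=[K(P):K]\cdot v\bigl(I\OO_{K(P)}\bigr)=[K(P):K]\cdot\lambda\bigl(f(x)\bigr). \]
Thus $\gamma(\XX,D)=\sum_x\mu_x\lambda(f(x))$, and we conclude by Proposition \ref{prop:open}.
\end{proof}

To construct adapted functions, we use Bertini's theorem on the special fibre and then perturb to a Lefschetz pencil, as in \cite[\S3]{Spencer2}.

\begin{proposition}\label{prop:exist}
Let $\XX$ be a projective snc model of $X$, where $\dim X\geq1$, and let $D_0$ be its reduced special fibre. There is a rational function $f$ defining a Lefschetz pencil on $X$ whose divisor on $\XX$ is
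\[ \divi(f)=D_0+H_0-H_\infty, \]
where $H_0$ and $H_\infty$ are regular divisors, flat over $\OO_K$, and $D_0+H_0+H_\infty$ has simple normal crossings. In particular, $f$ is adapted.
\end{proposition}

\begin{proof}
Choose a line bundle $\mathcal{A}$ such that $\mathcal{A}$ and $\mathcal{A}(-D_0)$ are both very ample over $\OO_K$. The intersections of components of $D_0$ are smooth over $k$. By Bertini's theorem, there is a section $s_\infty$ of $\mathcal{A}$ whose zero divisor $H_\infty$ meets each of them transversely. In the same way, there is a section $s_0$ of $\mathcal{A}(-D_0)$ whose zero divisor $H_0$ is transverse both to these intersections and to their intersections with $H_\infty$. Every closed point of $\XX$ lies in the special fibre, so $H_0$ and $H_\infty$ have the stated properties. Viewing $s_0$ as a section of $\mathcal{A}$, the function $f=s_0/s_\infty$ has the stated divisor.

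These conditions depend only on the reductions of $s_0$ and $s_\infty$ modulo $\varpi$. They therefore hold on a translate of a lattice in $H^0(X,\mathcal{A})^2$, which is Zariski dense. In characteristic $0$, the pairs spanning a Lefschetz pencil contain a non-empty Zariski-open set \cite[Th\'eor\`eme 2.5]{Katz}. So we may choose a pair with both properties.
\end{proof}

\section{Arbitrary covers}

In this section $n=1$, and we ask what remains of Theorem \ref{thm:main} for a function which is not adapted. We show that it survives as an inequality. The reason is a positivity property of vertical divisors, which we prove first.

\begin{notation}
The \textit{valency} of a vertical component $E$ of $D$ is the number of points at which it meets other components of $D$. Write $g_E$ for its genus. By \eqref{eqn:residue},
\[ \kappa(E):=\deg\VV|_E=2g_E-2+(\text{valency of }E). \]
We extend $\kappa$ linearly to vertical divisors. A \textit{tail} is a maximal chain $E_1,\dots,E_r$ of rational vertical components, none meeting a horizontal component of $D$, in which $E_1$ has valency $1$ and the others have valency $2$.
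\end{notation}

Suppose that $D$ has a horizontal component. As $\XX_k$ is connected, distinct tails are then disjoint, and the last member $E_r$ of a tail meets a unique vertical component $E_{r+1}$ outside it. This component lies in no tail, and we call it the \textit{root}. Contracting a $(-1)$-curve in a tail gives another snc pair with the same $U$, by Castelnuovo's criterion \cite[Theorem 9.3.8]{Liu}. We may therefore arrange that no tail contains such a curve.

The treatment of tails in the next proof is modelled on the Zariski decomposition of the log canonical divisor of an open surface; compare \cite{Fujita}.

\begin{lemma}\label{lem:positive}
Suppose that $D$ has at least two horizontal components and that no tail contains a $(-1)$-curve. Then every effective vertical divisor $A$ on $\XX$ satisfies $\kappa(A)-A^2\geq0$.
\end{lemma}

\begin{proof}
Write $A=\sum_Ea_EE$ and put $\nu_E=a_E/N_E\geq0$. Since $\XX_k\cdot E=0$ for every $E$, we have
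\begin{equation}\label{eqn:energy}
\kappa(A)-A^2=\sum_EN_E\,\kappa(E)\,\nu_E+\sum N_EN_{E'}(\nu_E-\nu_{E'})^2,
\end{equation}
where the second sum has one term for each intersection point of two distinct vertical components $E$ and $E'$.

Consider a tail $E_1,\dots,E_r$ with root $E_{r+1}$, and index $N$, $a$ and $\nu$ accordingly. With $N_0=0$, we have $N_{i+1}=-E_i^2N_i-N_{i-1}$ and $E_i^2\leq-2$ for $1\leq i\leq r$. Hence $N_1,\dots,N_{r+1}$ is a strictly increasing sequence of multiples of $N_1$, and $N_1\leq N_{r+1}/2$. The integer
\[ N_iN_{i+1}|\nu_i-\nu_{i+1}|=|a_iN_{i+1}-a_{i+1}N_i| \]
is a multiple of $N_1$, so it is either zero or at least $N_1$. It follows that
\[ \sum_{i=1}^rN_iN_{i+1}(\nu_i-\nu_{i+1})^2\geq N_1\sum_{i=1}^r|\nu_i-\nu_{i+1}|\geq N_1(\nu_1-\nu_{r+1}). \]
The components of the tail contribute $-N_1\nu_1$ to the first sum in \eqref{eqn:energy}. So the total contribution of the tail and its intersection points is at least $-N_1\nu_{r+1}\geq-a_{r+1}/2$.

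For a component $E$ in no tail, let $t_E$ be the number of tails with root $E$, and write its valency as $t_E+q_E$. Discarding the other terms of the second sum in \eqref{eqn:energy}, we obtain
\[ \kappa(A)-A^2\geq\sum_{E\text{ in no tail}}a_E\Bigl(2g_E-2+q_E+\frac{t_E}{2}\Bigr). \]
We check that each bracket is non-negative. If $q_E=0$, or if $q_E=1$ and $E$ meets a horizontal component, then $E$ and its tails make up the whole special fibre. Then $D$ has at most one horizontal component, contrary to assumption. The bracket is clearly non-negative if $g_E\geq1$ or $q_E\geq2$. In the remaining case, $E$ is rational, meets no horizontal component and has $q_E=1$. If $t_E=0$, it would begin a tail, and if $t_E=1$, it would extend one. So $t_E\geq2$, as required.
\end{proof}

\begin{proposition}\label{prop:inequality}
Let $C/K$ be a smooth, projective, geometrically connected curve. Every cover $\pi\colon C\to\Proj^1_K$ satisfies $n_{\wild}(C)\geq W_K(\pi)$.
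\end{proposition}

\begin{proof}
Put $U=C\setminus\pi^{-1}\{0,\infty\}$. By additivity,
\begin{equation}\label{eqn:additive}
-\Sw(U)=n_{\wild}(C)+\sum_{P\in\pi^{-1}\{0,\infty\}}\sw\bigl(K(P)\bigr).
\end{equation}
By resolution and embedded resolution for arithmetic surfaces \cite[\S8.3 and \S9.2]{Liu}, there is a projective snc pair $(\XX,D)$ with $\XX_K=C$ and $\XX\setminus D=U$. As $\pi$ has a zero and a pole, $D$ has at least two horizontal components. After contractions, we may assume that Lemma \ref{lem:positive} applies.

Let $\rho\colon\tilde\XX\to\XX$ be a sequence of blow-ups of closed points which makes both $I$ and $J_\pi$ invertible. Write $I\OO_{\tilde\XX}=\OO(-T)$ and $J_\pi\OO_{\tilde\XX}=\OO(-A)$, so that $T$ and $A$ are effective vertical divisors. The image $\sigma$ of $\dlog\pi$ in the line bundle $\EE$ lies in $J_\pi\EE$. Its divisor therefore has the form
\[ \divi(\sigma)=Z+A+S, \]
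where $Z$ is the closure of the ramification divisor of $\pi|_U$ and $S$ is effective and vertical. Propositions \ref{prop:open} and \ref{prop:critical} give
\[ -\Sw(U)=\EE\cdot T,\qquad \sum_{b\in\bar K^\times}\sum_{r\in\pi^{-1}(b)}(e_r-1)\lambda(b)=(T-A)\cdot Z. \]
Using \eqref{eqn:additive} and the linear equivalence $Z\sim\EE-A-S$, we find that
\begin{align*}
n_{\wild}(C)-W_K(\pi)&=\EE\cdot T-(T-A)\cdot(\EE-A-S)\\
&=\bigl((\EE+T)\cdot A-A^2\bigr)+(T-A)\cdot S.
\end{align*}
We show that both summands are non-negative.

By Lemma \ref{lem:sequence} and the projection formula, $(\EE+T)\cdot A=\kappa(\rho_*A)$. The divisor $A-\rho^*\rho_*A$ is exceptional, so it is orthogonal to $\rho^*\rho_*A$ and has non-positive self-intersection. Hence $A^2\leq(\rho_*A)^2$, and the first summand is non-negative by Lemma \ref{lem:positive}.

For the second, note that $\dlog\varpi$ and $\dlog\pi$ are global sections of the subsheaf $J_\pi\cdot\rho^*\Omega^\sharp$. If $a$ is a local equation for $A$, then this subsheaf is locally $a\rho^*F/\OO\varpi\theta$, and $\varpi\theta\in\varpi a\rho^*F$. So the natural surjection
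\[ \OO(-A)\otimes\rho^*\Omega^\sharp\to J_\pi\cdot\rho^*\Omega^\sharp \]
becomes an isomorphism modulo $\varpi$. We obtain two global sections of $\rho^*\VV\otimes\OO(-A)$, given locally by $\theta/a$ and $\eta/a$. By the definition of $A$, they have no common zero.

Let $Y$ be a component of $S$. Both sections map to zero in $\EE(-A)|_Y$: the first because $\dlog\varpi$ is zero in $\EE$, and the second because $\sigma/a$ vanishes on $S$. By Lemma \ref{lem:sequence}, they are sections of $\OO(T-A)|_Y$, and they generate it. Thus $(T-A)\cdot Y\geq0$, and so $(T-A)\cdot S\geq0$.
\end{proof}

\begin{theorem}\label{thm:curves}
Let $C/K$ be a smooth, projective, geometrically connected curve.
\begin{enumerate}
\item Every cover $\pi\colon C\to\Proj^1_K$ satisfies $n_{\wild}(C)\geq W_K(\pi)$.
\item If $\pi$ is adapted, then $n_{\wild}(C)=W_K(\pi)$.
\item There is an adapted, simply branched cover $C\to\Proj^1_K$. If $C$ is defined over a finite extension $K_0/\QQ_p$ and $K$ is the completed maximal unramified extension of $K_0$, then there is one defined over a finite unramified extension of $K_0$.
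\end{enumerate}
In particular, $n_{\wild}(C)=\max_\pi W_K(\pi)$.
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:inequality}. Part (2) follows from Theorem \ref{thm:main} and \eqref{eqn:additive}, since the Milnor number of $\pi$ at $r$ is $e_r-1$. For (3), apply Proposition \ref{prop:exist} to a projective snc model of $C$; a Lefschetz pencil on a curve is a simply branched cover.

Suppose that $C$ is defined over $K_0$. The valuation ring of the maximal unramified extension $K_0^{\mathrm{ur}}$ is excellent and has residue field $k$. We may therefore choose the model over this ring and carry out the proof of Proposition \ref{prop:exist} there. Base change to $\OO_K$ does not alter the completed local rings at closed points, so the resulting cover is adapted. It is defined over a finite subextension of $K_0^{\mathrm{ur}}/K_0$.
\end{proof}

\begin{example}
The inequality can be strict. The elliptic curve $C\colon y^2=x^3+2$ over $\QQ_2$ has reduction type II and minimal discriminant of valuation $6$, so Ogg's formula gives $n_{\wild}(C)=4$. The branch points of $x$ are tamely ramified, and its zero has residue field $K(\sqrt2)$, with $\sw(K(\sqrt2))=2$. Hence $W_K(x)=-2$. On the other hand, the zeros and poles of $y$ are tamely ramified, and $y$ has ramification index $3$ above each of its finite branch points $\pm\sqrt2$. As $\lambda(\pm\sqrt2)=1$, we get $W_K(y)=4$, and the maximum is attained.
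\end{example}

\begin{thebibliography}{99}

\bibitem{Bloch} S. Bloch, \textit{Cycles on arithmetic schemes and Euler characteristics of curves}, in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2, Amer. Math. Soc., 1987, 421--450.

\bibitem{BW} I. Bouw and S. Wewers, \textit{Computing $L$-functions and semistable reduction of superelliptic curves}, Glasg. Math. J. \textbf{59} (2017), 77--108.

\bibitem{M2D2} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \textit{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. \textbf{385} (2023), 1213--1322.

\bibitem{DD} T. Dokchitser and C. Doris, \textit{$3$-torsion and conductor of genus $2$ curves}, Math. Comp. \textbf{88} (2019), 1913--1927.

\bibitem{Fontaine} J.-M. Fontaine, \textit{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982), 379--409.

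\bibitem{Fujita} T. Fujita, \textit{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 503--566.

\bibitem{Fulton} W. Fulton, \textit{Intersection theory}, second edition, Springer, 1998.

\bibitem{KS1} K. Kato and T. Saito, \textit{On the conductor formula of Bloch}, Publ. Math. IH\'ES \textbf{100} (2004), 5--151.

\bibitem{KS2} K. Kato and T. Saito, \textit{Ramification theory for varieties over a local field}, Publ. Math. IH\'ES \textbf{117} (2013), 1--178.

\bibitem{Katz} N. Katz, \textit{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, Expos\'e XVII in SGA 7 II, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{Kohls} R. Kohls, \textit{Conductors of superelliptic curves}, PhD thesis, Universit\"at Ulm, 2019.

\bibitem{Le} L\^e D\~ung Tr\'ang, \textit{La monodromie n'a pas de points fixes}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 409--427.

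\bibitem{Liu} Q. Liu, \textit{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{Lupoian} E. Lupoian, \textit{Three-torsion subgroups and wild conductors of genus $3$ hyperelliptic curves}, arXiv:2210.02225.

\bibitem{OSS} A. Obus, P. Srinivasan and C. Stewart, \textit{Conductor-discriminant inequality for tamely ramified cyclic covers I}, arXiv:2609.20553.

\bibitem{Spencer1} H. Spencer, \textit{Wild conductor exponents of curves}, arXiv:2409.12688.

\bibitem{Spencer2} H. Spencer, \textit{Simply branched covers of curves and wild conductor exponents}, arXiv:2607.24454.

\bibitem{Unver} S. \"Unver, \textit{Swan conductors and torsion in the logarithmic de Rham complex}, Turkish J. Math. \textbf{34} (2010); arXiv:math/0108219.

\end{thebibliography}

\end{document}
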